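\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\vac}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\begin{document}
\title{A lattice proof of the classification\\ of chiral WZW models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Henriques' classification of chiral WZW models by pairs $(G,k)$, with $G$ a compact connected Lie group and $k\in H^4_+(BG,\Z)$.
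The original proof assumed a unitarity conjecture, whose relevant case was later settled by means of unitary tensor categories.
We realize every model as a subalgebra of a lattice VOA.
This gives its existence and its unitarity at once, with no tensor categories.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chiral WZW models}

A compact simply connected Lie group and a positive level determine a unitary vertex operator algebra (VOA), the affine VOA.
For a connected group that is not simply connected, the corresponding chiral Wess--Zumino--Witten model is an extension of a product of affine and Heisenberg VOAs.
Henriques \cite{H} characterized these models by axioms in which no Lie group appears. Let us recall them.

All our VOAs have $V_0=\C\vac$.
In this context, a unitary VOA is \emph{rational} when its irreducible unitary modules fall into finitely many isomorphism classes.
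An irreducible module is \emph{invertible} when its matrix of fusion rules is a permutation matrix.
Let $\pi$ be a group of isomorphism classes of invertible $W$-modules.
A \emph{simple current extension} of $W$ by $\pi$ is a $\pi$-graded VOA $V=\bigoplus_{p\in\pi}M_p$, with the same conformal vector as $M_0=W$, in which $M_p$ is a module of class $p$.
The affine VOA $L_{E_8,2}$ has one non-trivial invertible module $M_{E_8,2}$.
An extension is \emph{$E_{8,2}$-contaminated} when $W=W'\otimes L_{E_8,2}$ and $V$ has a non-zero $W$-submodule $M'\otimes M_{E_8,2}$.

\begin{definition}[{\cite[Def.\,4]{H}}]\label{def: WZW}
Let $V$ be a rational unitary VOA, let $\g\subset V_1$ be a Lie subalgebra, and let $W$ be the sub-VOA that it generates.
We call $(V,\g)$ a ``chiral WZW model'' if $W\subset V$ is a simple current extension which is not $E_{8,2}$-contaminated.
\end{definition}

As in \cite[\S7]{H}, $W$ is understood to be a unitary sub-VOA. We also take isomorphisms to be unitary.
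The remark in Section~\ref{sec: classification} shows that the result is the same when these two conventions are dropped.

\begin{theorem}[{\cite[Thm.\,5]{H}}]\label{thm: main}
Up to isomorphism, chiral WZW models are in natural bijection with pairs $(G,k)$, where $G$ is any compact connected Lie group and $k\in H^4_+(BG,\Z)$.
\end{theorem}

Here $H^4_+$ consists of the classes whose associated invariant bilinear form is positive definite.

\subsection{Earlier proofs and the present one}

The hard part of Theorem~\ref{thm: main} is to produce a \emph{unitary} VOA from $(G,k)$.
In \cite{H}, the VOA comes from an algebra object in a braided tensor category, by way of \cite{HKL,CKL}, and its unitarity is left as a conjecture.
Unitarity was proved by Carpi, Gaudio, Giorgetti and Hillier \cite[Cor.\,4.12]{CGGH}, using Gui's work on Q-systems \cite{Gui1} and the complete unitarity of affine VOAs.
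Gui later gave a proof for simple current extensions of any strongly rational unitary VOA, which combines \cite{CGGH} with the sewing of conformal blocks \cite{Gui2}.
There is also an older construction by generalized vertex algebras \cite{DLM1,Li}, which does not address unitarity.

Our construction is as follows.
The level makes the cocharacter lattice $\Lambda$ of $G$ into an even lattice.
By unfolding its Dynkin diagram, we embed the semi-simple part of $\g$ into a simply laced Lie algebra at level one, with root lattice $R$.
Then $R+\Lambda$ is again an even lattice, and the model is
\begin{equation}\label{eq: the model}
V_{G,k}\,=\,\text{the subalgebra of $V_{R+\Lambda}$ generated by $\g$ and by the $e^\lambda$, $\lambda\in\Lambda$.}
\end{equation}
It inherits the vertex algebra axioms and the inner product from the lattice VOA $V_{R+\Lambda}$.
Its decomposition into $W$-modules and its rationality are read off from the formula for $Y(e^\lambda,z)e^\mu$.
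We also shorten the computation of $H^4(BG,\Z)$.

Embedding affine VOAs into lattice or free fermion algebras is a classical device \cite{FK}\cite[Ch.\,13]{DL}, used in the unitary setting for instance in \cite{Tener}.
What we add is that the lattice can always be enlarged so as to accommodate the whole extension.
We are not aware of an earlier occurrence of \eqref{eq: the model}.

Apart from standard facts about Lie groups and VOAs, we use one input: the list of invertible modules of affine and Heisenberg VOAs, due to Li and Fuchs (Theorem~\ref{thm: Li-Fuchs}).
That list is the source of the $E_8$ clause in Definition~\ref{def: WZW}, and \cite{H} relies on it too.
We quote no result on the existence, uniqueness, unitarity or rationality of simple current extensions.

\section{$H^4(BG)$ and the maximal torus}\label{sec: H4}

In this section, we translate levels into even lattices.
A subgroup of a Euclidean space is \emph{even} if $\frac12\|\lambda\|^2\in\Z$ for all its elements. Such a subgroup is automatically discrete.

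Let $G$ be a compact connected Lie group, with maximal torus $T$ and Weyl group $\mathcal W$.
Let $\ft\subset\g$ be the complexified Lie algebras, and put
\[
\g_\R:=i\,\mathrm{Lie}(G),\qquad \Lambda:=\{X\in\ft\,|\,\exp(2\pi iX)=1\}.
\]

\begin{proposition}\label{prop: H4}
Restriction is an isomorphism $H^4(BG,\Z)\cong H^4(BT,\Z)^{\mathcal W}$.
It identifies $H^4_+(BG,\Z)$ with the set of invariant inner products on $\g_\R$ for which $\Lambda$ is even.
\end{proposition}

This is \cite[Thm.\,6]{H}, where it is deduced from the simply connected case by comparing two spectral sequences over an Eilenberg--MacLane space.
We use instead Borel's fibration and his isomorphism $H^*(BG,\Q)\cong H^*(BT,\Q)^{\mathcal W}$ \cite{Borel}.
The method is standard in topology, and we claim no novelty for it.

\begin{proof}
Consider the Serre spectral sequence of $G/T\to BT\to BG$.
The base is simply connected and the fibre has only even-dimensional cells, so $E_2^{p,q}=0$ if $p=1$ or if $q$ is odd.
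In total degree three only $E_2^{3,0}$ is left, and it supports no differential.
Hence no differential lands in total degree four.
It follows that $H^4(BG)\to H^4(BT)$ is injective, and that its cokernel is an extension of subgroups of
\[
E_2^{0,4}=H^4(G/T)\qquad\text{and}\qquad E_2^{2,2}=\hom\big(H_2(BG),H^2(G/T)\big).
\]
So the cokernel is torsion free.
By Borel's isomorphism, the image has finite index in $H^4(BT)^{\mathcal W}$. It is therefore all of $H^4(BT)^{\mathcal W}$.

Now $H^4(BT)=\mathrm{Sym}^2(\Lambda^*)$ is the group of integer-valued quadratic forms $\frac12\langle\lambda,\lambda\rangle$ on $\Lambda$.
Finally, $\mathcal W$-invariant symmetric forms on $\ft$ correspond to invariant symmetric forms on $\g$, compatibly with positivity:
both consist of a form on the centre and a multiple of the Killing form for each simple ideal.
\end{proof}

\section{Invertible modules of affine and Heisenberg VOAs}\label{sec: modules}

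In this section, we fix notation and collect the known facts about $W$ that we need.

\subsection{The VOA generated by $\g$}\label{sec: W}

By a \emph{metric Lie algebra} we mean the complexification $\g$ of the Lie algebra $i\g_\R$ of a compact group, with an invariant inner product on $\g_\R$, extended bilinearly to $\g$.
We write $X\mapsto X^*$ for the conjugation that fixes $\g_\R$, and $\g=\g^{ss}\oplus\fz$ for the decomposition into semi-simple part and centre.
Fix a Cartan subalgebra $\ft=\ft_\R\otimes\C$ with $\ft_\R\subset\g_\R$, and simple roots $\alpha_i$.
The simple coroots $\alpha_i^\vee\in\ft_\R$ satisfy
\begin{equation}\label{eq: m_i}
\langle\alpha_i^\vee,\lambda\rangle=m_i\,\alpha_i(\lambda),\qquad m_i:=\tfrac12\|\alpha_i^\vee\|^2.
\end{equation}
We call $\g$ \emph{integral} if all the $m_i$ are integers.
Equivalently, the form on each simple ideal is an integer multiple of the basic one, for which short coroots have square norm $2$. That integer is the level.
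For integral $\g$, we let $W_\g$ be the irreducible vacuum module of the affine Lie algebra $\hat\g$, defined by
\[
[X_m,X'_n]=[X,X']_{m+n}+m\,\delta_{m+n,0}\langle X,X'\rangle.
\]
With the Sugawara conformal vector, it is the tensor product of the affine VOAs of the simple ideals and the Heisenberg VOA of $\fz$.

Recall that a unitary VOA has an inner product with $\|\vac\|=1$ and an antilinear involutive automorphism $\theta$, such that
\begin{equation}\label{eq: unitary}
\big(Y(\theta a,z)u\,\big|\,v\big)=\big(u\,\big|\,Y(e^{zL_1}(-z^{-2})^{L_0}a,z^{-1})v\big).
\end{equation}
Let $\g\subset V_1$ be a $\theta$-stable Lie subalgebra. Define $X^*:=-\theta X$ and $X_1X'=\langle X,X'\rangle\vac$.
By \eqref{eq: unitary}, the vectors of $\g$ are primary and $X_n$ has adjoint $(X^*)_{-n}$.
So $\g$ is a metric Lie algebra, and $V$ is a unitary $\hat\g$-module.
A unitary highest weight module is irreducible and has integral levels \cite[\S11.7]{Kac}.
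Therefore \emph{$\g$ is integral and generates a copy of $W_\g$}.
If that copy contains the conformal vector of $V$, then the latter is the Sugawara vector: their difference is killed by all $X_n$ with $n\ge0$, and has degree two in an irreducible vacuum module.

\subsection{Invertible modules and their energies}

Let $\g$ be integral, and put
\[
Q:=\textstyle\sum_i\Z\alpha_i^\vee\,\,\subset\,\, P:=\{\lambda\in\ft_\R\,|\,\alpha(\lambda)\in\Z\text{ for all roots }\alpha\}.
\]
Note that $P$ contains $\fz_\R$.
We call $\lambda\in P$ a \emph{corner} if $\alpha(\lambda)\in\{0,1\}$ for all positive roots $\alpha$.
Each coset $\lambda+Q$ contains exactly one corner $\bar\lambda$ \cite[Ch.\,VI, \S2.3]{Bou}.
Let $M_\lambda$ be the irreducible $W_\g$-module with highest weight $\langle\bar\lambda,\cdot\rangle$.

\begin{theorem}[Li, Fuchs]\label{thm: Li-Fuchs}
The map $\lambda\mapsto M_\lambda$ is an isomorphism from $P/Q$ onto the group, under fusion, of those invertible unitary $W_\g$-modules which have no tensor factor $M_{E_8,2}$.
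In particular, the intertwining operators from $M_\lambda\otimes M_\mu$ to $M_{\lambda+\mu}$ form a one-dimensional space.
\end{theorem}

Invertibility and the group law are \cite[Prop.\,2.17]{Li} for abelian $\g$, and \cite[Prop.\,2.20, Thm.\,2.26]{Li} for simple $\g$.
The completeness of the list for simple $\g$ is \cite{Fuchs}.
The general case follows because irreducible modules and fusion rules are multiplicative under tensor products \cite[\S4.7]{FHL}\cite[Thm.\,2.10]{ADL}.

The next lemma is also known \cite[Lem.\,2.14]{Li}\cite[\S6]{H}. We include a direct computation.

\begin{lemma}\label{lem: energy}
The eigenvalues of $L_0$ on $M_\lambda$ lie in $\frac12\|\lambda\|^2+\Z$.
Hence, if $Q\subset\Lambda\subset P$ is a subgroup and $W_\g$ has a simple current extension by $\Lambda/Q$, then $\Lambda$ is even.
\end{lemma}

\begin{proof}
By \eqref{eq: m_i}, adding $\alpha_i^\vee$ to $\lambda$ changes $\frac12\|\lambda\|^2$ by the integer $m_i(1+\alpha_i(\lambda))$.
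So it suffices to show that the minimal energy is $\frac12\|\lambda\|^2$ when $\lambda$ is a corner.
This is immediate for abelian $\g$, and we may assume that $\g$ is simple.
Let $\ell$ be its level, $(\,,)$ its basic form, and $g^\vee$ its dual Coxeter number, so that the Killing form is $2g^\vee(\,,)$. Then
\[
2\rho(\lambda)=\sum_{\alpha>0}\alpha(\lambda)=\sum_{\alpha>0}\alpha(\lambda)^2=g^\vee(\lambda,\lambda).
\]
The Sugawara formula \cite[(12.8.11)]{Kac} now gives the minimal energy
\[
\frac{\ell^2(\lambda,\lambda)+2\ell\rho(\lambda)}{2(\ell+g^\vee)}=\frac\ell2(\lambda,\lambda)=\tfrac12\|\lambda\|^2.\qedhere
\]
\end{proof}

\section{Simple current extensions inside lattice VOAs}\label{sec: extensions}

We now show that every even $\Lambda$ of full rank gives a unitary extension, and only one.

\subsection{Lattice VOAs}

Let $\Gamma$ be an even lattice that spans a Euclidean space $E$.
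The lattice VOA $V_\Gamma$ \cite{FLM} contains $E\otimes\C$ in degree one.
For each $\lambda\in\Gamma$ it contains a primary vector $e^\lambda$ of degree $\frac12\|\lambda\|^2$.
These satisfy $h_ne^\lambda=\delta_{n,0}\langle h,\lambda\rangle e^\lambda$ for $h\in E$ and $n\ge0$, as well as $L_{-1}e^\lambda=\lambda_{-1}e^\lambda$ and
\begin{equation}\label{eq: OPE}
Y(e^\lambda,z)e^\mu=\pm\, z^{\langle\lambda,\mu\rangle}\exp\Big(\sum_{n>0}\frac{\lambda_{-n}}n z^n\Big)e^{\lambda+\mu}.
\end{equation}
The VOA $V_\Gamma$ is unitary, with $\theta h=-h$ and $\theta e^\lambda\in\C e^{-\lambda}$ \cite[Thm.\,4.12]{DLin}.

Suppose that $\Gamma$ contains the root lattice $R$ of a simply laced semi-simple Lie algebra $\fs$.
Then $R$ and the $e^\beta$, for $\beta$ a root of $\fs$, span a $\theta$-stable copy of $\fs$ at level one inside $(V_\Gamma)_1$ \cite{FK}.

\subsection{Unfolding}

Let $\g$ be integral, with Chevalley generators $x_i$, $x_i^*$.
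The following lemma replaces the $i$-th node of its Dynkin diagram by $m_i$ nodes.

\begin{lemma}\label{lem: unfolding}
There is a simply laced semi-simple Lie algebra $\fs$ at level one, with simple roots $\beta_a$ and Chevalley generators $y_a$, $y_a^*$, and an isometric $*$-embedding $\g^{ss}\subset\fs$ such that
\[
x_i=\sum_{a\in I_i}y_a,\qquad \alpha_i^\vee=\sum_{a\in I_i}\beta_a.
\]
Here the sets $I_i$ partition the nodes of $\fs$, and $I_i$ consists of $m_i$ pairwise non-adjacent nodes. Moreover,
\begin{equation}\label{eq: restriction}
\langle\beta_a,\lambda\rangle=\alpha_i(\lambda)\qquad\text{for $a\in I_i$ and $\lambda\in\ft\subset\fs\oplus\fz$.}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\g$ is simple. Suppose first that the level is one.
If $\g$ is simply laced, take $\fs=\g$.
Otherwise, take the appropriate one of the inclusions
\[
B_n\subset D_{n+1},\qquad C_n\subset A_{2n-1},\qquad F_4\subset E_6,\qquad G_2\subset D_4
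\]
of the fixed points of a diagram automorphism.
The orbits $I_i$ of that automorphism consist of non-adjacent nodes, and the orbit sums are Chevalley generators of $\g$ \cite[\S7.9]{Kac}.
In each case some node is fixed, so short coroots have square norm $2$ and the inclusion is isometric.
For level $\ell$, compose with the diagonal map $\fs\to\fs^{\oplus\ell}$.
Comparing norms gives $|I_i|=m_i$, and comparing the coefficients of $y_a$ in $[\lambda,x_i]=\alpha_i(\lambda)x_i$ gives \eqref{eq: restriction}.
\end{proof}

\subsection{Existence and unitarity}

\begin{proposition}\label{prop: existence}
Let $\g$ be a metric Lie algebra, and let $Q\subset\Lambda\subset P$ be an even lattice that spans $\ft_\R$.
Then $W_\g$ has a unitary simple current extension $V_{\g,\Lambda}$ by $\Lambda/Q$.
\end{proposition}

\begin{proof}
Since $Q$ is even, $\g$ is integral.
Let $\fs$ be as in Lemma~\ref{lem: unfolding}, let $R$ be its root lattice, and set
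\[
\Gamma:=R+\Lambda\,\subset\,(R\otimes\R)\oplus\fz_\R.
\]
Both $R$ and $\Lambda$ are even, and $\langle R,\Lambda\rangle\subset\Z$ by \eqref{eq: restriction}.
So $\Gamma$ is an even lattice of full rank, and $\g\subset\fs\oplus\fz$ is a $\theta$-stable subalgebra of $(V_\Gamma)_1$.
For $\lambda\in\Lambda$, put
\[
N_\lambda:=U(\hat\g)\,e^\lambda\,\subset\, V_\Gamma.
\]
Then $N_0=W_\g$, and each $N_\lambda$ is a unitary $W_\g$-module. We proceed in four steps.\medskip

\noindent\emph{1. $N_\lambda$ only depends on $\lambda+Q$.}
The operators $(y_a)_{-1}$, $a\in I_i$, commute.
By \eqref{eq: OPE}, their squares kill $\vac$, and their product sends $\vac$ to a non-zero multiple of $e^{\alpha_i^\vee}$. Hence
\[
\big((x_i)_{-1}\big)^{m_i}\vac\,=\,m_i!\prod_{a\in I_i}(y_a)_{-1}\vac\,\in\,\C^\times e^{\alpha_i^\vee}.
\]
Thus $W_\g$ contains $e^{\alpha_i^\vee}$. Being $\theta$-stable, it also contains $e^{-\alpha_i^\vee}$.
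By \eqref{eq: OPE} again, $N_\lambda$ contains $e^{\lambda\pm\alpha_i^\vee}$.\medskip

\noindent\emph{2. $N_\lambda\cong M_\lambda$.}
By the first step, we may assume that $\lambda$ is a corner.
A root vector $X\in\g_\alpha$ is a combination of those $e^\beta\in\fs$ whose $\ft$-weight is $\alpha$, and these have $\langle\beta,\lambda\rangle=\alpha(\lambda)$.
So \eqref{eq: OPE} gives
\[
X_ne^\lambda=0\qquad\text{for }n\ge-\alpha(\lambda).
\]
As $\lambda$ is a corner, this covers all $n>0$, and also $n=0$ when $\alpha$ is positive.
Thus $e^\lambda$ is a highest weight vector of weight $\langle\lambda,\cdot\rangle$.
By unitarity, the module it generates is irreducible.\medskip

\noindent\emph{3. $Y(N_\lambda,z)N_\mu\subset N_{\lambda+\mu}((z))$.}
Let $q:V_\Gamma\to V_\Gamma/N_{\lambda+\mu}$ be the quotient map of $\hat\g$-modules.
Since $\lambda\in\g$, formula \eqref{eq: OPE} shows that $qY(e^\lambda,z)e^\mu=0$.
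If $qY(e^\lambda,z)v=0$ and $X\in\g$, then locality gives, for large $r$,
\[
(w-z)^r\,qY(e^\lambda,z)X(w)v=(w-z)^rX(w)\,qY(e^\lambda,z)v=0.
\]
The powers of $w$ in $X(w)v$ are bounded below, so we may cancel $(w-z)^r$ on the left.
By induction, $qY(e^\lambda,z)$ vanishes on $N_\mu$.
Finally, the vectors $u$ for which $qY(u,z)$ vanishes on $N_\mu$ form a $\hat\g$-submodule, because
\[
Y(X_nu,z)=\mathrm{Res}_w\big((w-z)^nX(w)Y(u,z)-(-z+w)^nY(u,z)X(w)\big).
\]
That submodule contains $e^\lambda$, hence $N_\lambda$.\medskip

\noindent\emph{4. The conformal and unitary structures.}
The $N_\lambda$ for distinct cosets are non-isomorphic irreducible modules, so their sum is direct. By the third step,
\[
V_{\g,\Lambda}:=\bigoplus_{\lambda\in\Lambda/Q}N_\lambda
\]
is a $\Lambda/Q$-graded vertex subalgebra of $V_\Gamma$.
Let $L_n$ be the Virasoro operators of $V_\Gamma$, and $L'_n$ the Sugawara operators of $\g$.
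They have the same commutators with $\hat\g$.
For $n=0,\pm1$ we have $L_ne^\lambda\in N_\lambda$, so $L_n$ preserves $N_\lambda$, and $L_n-L_n'$ is a scalar there by Schur's lemma.
Two actions of $\mathfrak{sl}_2$ which differ by scalars are equal.
So $L_n=L_n'$ on $V_{\g,\Lambda}$ for $n=0,\pm1$, and the Sugawara vector is a conformal vector for $V_{\g,\Lambda}$.

The involution $\theta$ fixes the Sugawara vector and maps $N_\lambda$ to $N_{-\lambda}$.
The only Virasoro operators in \eqref{eq: unitary} are $L_0$ and $L_1$, so that identity passes from $V_\Gamma$ to $V_{\g,\Lambda}$.
\end{proof}

\begin{example*}
For $\g=\mathfrak{sl}_2$ at level $\ell$, we have $R=A_1^{\oplus\ell}$.
The lattice $\Lambda$ of $SO(3)$ is generated by $\frac12(\beta_1+\ldots+\beta_\ell)$, and it is even when $4$ divides $\ell$.
For $\ell=4$, the lattice $\Gamma$ is $D_4$.
\end{example*}

\subsection{Uniqueness}

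The next proof is the usual cocycle argument (compare \cite[Prop.\,5.3]{DM}), followed by a normalization.

\begin{proposition}\label{prop: uniqueness}
Let $\pi$ be any subgroup of $P/Q$.
Two unitary simple current extensions $V$, $V'$ of $W_\g$ by $\pi$ are related by a unitary isomorphism which is the identity on $W_\g$.
\end{proposition}

\begin{proof}
A unitary VOA with $V_0=\C\vac$ is simple \cite[Prop.\,5.3]{CKLW}, so $Y(u,z)v\neq0$ whenever $u,v\neq0$ \cite[Prop.\,11.9]{DL}.
Identify $V$ and $V'$ as unitary $W_\g$-modules, by a map that is the identity on $W_\g$.
By Theorem~\ref{thm: Li-Fuchs}, we have $Y'=c(p,q)Y$ on $M_p\otimes M_q$, for some $c(p,q)\in\C^\times$.
Skew-symmetry and locality, applied to both $Y$ and $Y'$, give
\[
c(p,q)=c(q,p),\qquad c(p,q+r)\,c(q,r)=c(q,p+r)\,c(p,r).
\]
So $c$ defines an abelian extension of $\pi$ by $\C^\times$. It splits because $\C^\times$ is divisible, and we may write $c(p,q)=b(p+q)/b(p)b(q)$.
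Multiplication by $b(p)$ on $M_p$ is then an isomorphism $\phi:V\to V'$, and $b(0)=1$.

By \eqref{eq: unitary}, the bilinear form $(\theta u|v)$ is determined by the VOA structure, so $\phi$ preserves it.
The adjoint of $\phi$ is therefore the isomorphism $\theta\phi^{-1}\theta'$.
Hence $\phi^*\phi$, which is $|b(p)|^2$ on $M_p$, is an automorphism, and $|b|$ is a character of $\pi$.
Replacing $b$ by $b/|b|$ makes $\phi$ unitary.
\end{proof}

\section{Rationality}

It remains to match the rationality of $V$ with the compactness of $G$.
For this, we extend the usual proof that lattice VOAs are $C_2$-cofinite \cite{Zhu,DLM2} by conjugating under the group.

Let $C_2(V)$ be the span of the coefficients of the positive powers of $z$ in all $Y(u,z)v$.
The constant term makes $V/C_2(V)$ a commutative associative algebra.
If it is finite dimensional, then so is Zhu's algebra, and $V$ has finitely many irreducible modules \cite{Zhu}\cite[Prop.\,3.6]{DLM2}.

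\begin{proposition}\label{prop: rational}
Let $Q\subset\Lambda\subset P$ be a subgroup, and let $V$ be a unitary simple current extension of $W_\g$ by $\Lambda/Q$.
Then $V$ is rational if and only if $\Lambda$ spans $\ft_\R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: energy}, $\Lambda$ is even.
Its orthogonal complement $\fz'\subset\ft$ is central because $Q\subset\Lambda$, so we have an orthogonal sum $\g=\g'\oplus\fz'$.
Propositions \ref{prop: existence} and \ref{prop: uniqueness} give
\[
V\cong V_{\g',\Lambda}\otimes W_{\fz'}.
\]
If $\fz'\neq0$, the unitary Fock modules of the second factor yield infinitely many irreducible unitary $V$-modules.

If $\fz'=0$, then $V=V_{\g,\Lambda}$, and we show that $A:=V/C_2(V)$ is finite dimensional.
For $X\in\g$ and $n\ge2$, the operator $X_{-n}$ maps $V$ into $C_2(V)$.
So, for $\mu,\nu\in\Lambda$ and $j\ge0$, formula \eqref{eq: OPE} gives
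\[
\mu^j\cdot e^{\mu+\nu}=0\ \text{ in $A$}\qquad\text{whenever }\, j+\langle\mu,\nu\rangle>0.
\]
Taking $\nu=-\mu$, we see that the elements of $\Lambda$, and hence all those of $\ft$, are nilpotent in $A$.
Taking $j=0$, we see that $e^\lambda=0$ in $A$ if $\langle\mu,\lambda\rangle>\|\mu\|^2$ for some $\mu\in\Lambda$.
Letting $\pm\mu$ run over a basis of $\Lambda$, this leaves only finitely many non-zero $e^\lambda$.

The group generated by the automorphisms $\exp(iX_0)$, $X\in\g_\R$, acts on $A$.
It conjugates every element of $\g_\R$ into $\ft$.
So the image of $\g$ is spanned by nilpotent elements, and it generates a finite dimensional subalgebra $A_0\subset A$.
By the Poincar\'e--Birkhoff--Witt theorem, the image of $N_\lambda$ in $A$ is generated over $A_0$ by the image of its lowest energy space.
That space is finite dimensional, and it is spanned by the orbit of $e^{\bar\lambda}$.
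So each $N_\lambda$ has finite dimensional image, and the image is zero for all but finitely many cosets $\lambda+Q$.
\end{proof}

\section{The classification of chiral WZW models}\label{sec: classification}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We compare the following three sets of isomorphism classes:
\[
\begin{split}
S_1&:=\big\{(G,k)\,\big|\,G\text{ is a compact connected Lie group; }k\in H^4_+(BG,\Z)\big\},\\
S_2&:=\big\{(\g,\Lambda)\,\big|\,\g\text{ is a metric Lie algebra; }Q\subset\Lambda\subset P\text{ is even and spans }\ft_\R\big\},\\
S_3&:=\big\{(V,\g)\,\big|\,(V,\g)\text{ is a chiral WZW model}\big\}.
\end{split}
\]
The choice of $\ft$ and of simple roots is immaterial: any two choices are related by an inner automorphism of $i\g_\R$, and those lift to $G$ and to $V$.

The compact connected groups with Lie algebra $i\g_\R$ are the quotients $\tilde G/\exp(2\pi i\Lambda)$ of the simply connected group $\tilde G$, one for each lattice $Q\subset\Lambda\subset P$ that spans $\ft_\R$ \cite[Ch.\,IX, \S4]{Bou}.
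Here $\Lambda$ is the lattice of Section~\ref{sec: H4}, and $\Lambda/Q=\pi_1(G)$.
With Proposition~\ref{prop: H4}, this gives $S_1\cong S_2$.

Now let $(V,\g)$ be a model.
By Section~\ref{sec: W}, $\g$ is an integral metric Lie algebra, and $V$ is a unitary simple current extension of $W_\g$.
The extension is not contaminated, so by Theorem~\ref{thm: Li-Fuchs} its group is $\Lambda/Q$ for a unique subgroup $Q\subset\Lambda\subset P$.
That subgroup is even by Lemma~\ref{lem: energy}, and it spans $\ft_\R$ by Proposition~\ref{prop: rational}.
This defines a map $S_3\to S_2$, which is injective by Proposition~\ref{prop: uniqueness}.

To see that it is surjective, take $(\g,\Lambda)\in S_2$.
The unitary extension $V_{\g,\Lambda}$ of Proposition~\ref{prop: existence} is rational by Proposition~\ref{prop: rational}.
It is not contaminated, as its irreducible submodules are the $M_\lambda$.
So $(V_{\g,\Lambda},\g)$ is a model, and it maps to $(\g,\Lambda)$.
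\end{proof}

The model attached to $(G,k)$ is thus the simple current extension of $W_\g$ by $\pi_1(G)$, and the bijection is the one of \cite{H}.

\begin{remark*}
One may also read Definition~\ref{def: WZW} with arbitrary VOA isomorphisms, and without asking that $\g$ be $\theta$-stable. The classification is unchanged.

Indeed, an arbitrary isomorphism of models can be corrected by automorphisms $\exp(X_0)$, $X\in\g$, so that it matches the Cartan subalgebras and the simple roots.
It then matches the forms and the lattices $\Lambda$, and these data determine $(G,k)$.

Next, suppose that $\g$ is not $\theta$-stable.
It is the fixed subalgebra of the compact group $K=\hom(\pi,U(1))$ acting on the metric Lie algebra $V_1$.
Let $\mathfrak c$ be the centre of $V_1$.
Its weights on $V$ are real, and they span the dual of $\mathfrak c_\R$, since otherwise a Heisenberg tensor factor would split off and $V$ would not be rational.
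So $K$ preserves $\mathfrak c_\R$.
Being compact, $K$ also preserves some compact real form of $[V_1,V_1]$.
All compact real forms are conjugate under inner automorphisms, and those extend to $V$.
Hence an automorphism of $V$ moves $\g$ to a $\theta$-stable subalgebra.
\end{remark*}

\section{Conclusion}

Both sides of Theorem~\ref{thm: main} are described by a metric Lie algebra and an even lattice of full rank between $Q$ and $P$.
On the topological side, evenness says that the metric comes from a class in $H^4(BG,\Z)$.
On the VOA side, it says that $R+\Lambda$ has a lattice VOA, and the model is found inside it.
Besides an unconditional proof of the theorem, this yields two properties of every chiral WZW model: it is a unitary subalgebra of a lattice VOA, and it is $C_2$-cofinite.

The method is particular to affine and Heisenberg VOAs.
It does not address the conjecture of \cite{H} for simple current extensions of a general unitary VOA, which the classification does not need.

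\end{document}
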